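# A short constructive proof of the Kan–Quillen model structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the Kan–Quillen model structure on simplicial sets, and prove that it is proper, without excluded middle or choice. We replace a Kan fibration by its spaces of sections over the simplices of the base, and retain only the restrictions to faces. Such a system extends to a fibrant replacement of the base by repeated use of the mapping path space. This extension shows directly that an acyclic Kan fibration is a trivial fibration. The proof uses no subdivision, minimal fibrations, dependent products or equivalence extension property, and it needs no theory of cofibrant simplicial sets.

## 1. Introduction

We use the setting of Gambino, Sattler and Szumiło [GSS]. We work in the constructive set theory CZF, and existence statements come with chosen witnesses. In particular, a lifting property is an operation that supplies lifts.

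A *fibration* is a map with the right lifting property for the horn inclusions $\Lambda^n_k\subset\Delta^n$. A *trivial fibration* is a map with the right lifting property for the boundary inclusions $\partial\Delta^n\subset\Delta^n$. *Anodyne maps* and *cofibrations* are the maps with the left lifting property for fibrations and for trivial fibrations, respectively.

**Theorem.** *Simplicial sets carry a model structure with these cofibrations and fibrations. Its acyclic fibrations are the trivial fibrations, and its acyclic cofibrations are the anodyne maps. It is cartesian, left proper and right proper. Its weak equivalences are the weak homotopy equivalences of [GSS].*

### Previous proofs

The classical theorem is due to Quillen [Q], and the constructive one to Henry [H1]. I know of three constructive proofs. All use the small object argument, the prism decomposition and elementary facts about Kan complexes. Beyond these, they need the following.

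* Henry's proof uses weak model structures on simplicial and semisimplicial sets [H2], a comparison between them, and a constructive version of Moss's analysis [M] of $\mathrm{Ex}^\infty$.
* The first proof in [GSS] uses $\mathrm{Ex}^\infty$, the diagonal lemma for bisimplicial sets, Quillen's Theorem A and a special cofibrant replacement functor.
* The second proof in [GSS] follows Sattler [S1]. It establishes the Frobenius and equivalence extension properties for cofibrant objects, glues fibrations with compatible choices of lifts, and then passes to arbitrary objects.

Each also has to show that its constructions preserve cofibrancy, which constructively means decidability of degeneracy.

The last approach is generalised in [GHSS]. Barton [Ba] gives a short proof of a Frobenius property. Cavallo and Sattler [CS] give a general criterion for a model structure, but it takes fibration extension and cofibrancy of all objects as hypotheses.

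### What is new

The contribution is the proof. The main difficulty is to show that an acyclic fibration over a base that is not Kan is a trivial fibration. Proposition 7 extends the *spaces of sections* of a fibration, compatibly with faces only. Proposition 9 shows that this weak extension suffices. These two propositions and Lemmas 4–6 replace all the machinery listed above, including the cofibrancy arguments. Weak equivalences have a single definition, valid for all objects.

Several ideas are borrowed. Forgetting degeneracies to avoid cofibrancy problems is due to Henry [H1, H2] and Sattler [S2]. Extending fibrations in order to build a model structure is the strategy of [S1]. Our local systems are the homotopical Reedy fibrant diagrams of Szumiło's theory of frames [Sz], and Proposition 7(b) is a relative of his horn-filling results. To my knowledge they have not previously been used to construct this model structure.

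No result of these papers is assumed. The model structure is complete at the end of Section 5.

## 2. Standard preliminaries

A *semisimplicial set* has face operators but no degeneracy operators. A *semimap* is a morphism of semisimplicial sets. We regard a simplicial set as a semisimplicial set by keeping **all** its simplices and forgetting the degeneracy operators. This preserves limits and colimits. The word *map* always means a simplicial map. An inclusion is *decidable* if it has a complement in each dimension.

Fibrations and trivial fibrations are closed under composition, pullback, products, retracts and limits of countable towers. No choice is needed, since the lifts are given. A horn inclusion is obtained by attaching two simplices along their boundaries. So trivial fibrations are fibrations, and anodyne maps are cofibrations.

A *horn extension* is an inclusion $A_0\subset\bigcup_r A_r$ in which each $A_r\subset A_{r+1}$ is a pushout of a coproduct of horn inclusions. A *boundary extension* is defined in the same way with boundary inclusions.

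**Lemma 1** (Quillen's small object argument). *Every map factors functorially as a horn extension followed by a fibration, and as a boundary extension followed by a trivial fibration.*

*Proof.* Given $A_0\to B$, form $A_{r+1}$ by attaching a simplex for every horn (respectively boundary) lifting problem in $A_r\to B$. The inclusions $A_r\subset A_{r+1}$ are decidable. A horn or boundary in the union is determined by finitely many simplices, so we can compute the first stage that contains it. Use the filler attached at the next stage. ∎

This gives the two weak factorisation systems. Lifting a map against its own second factor shows that an anodyne map $A\to B$ is a retract, under $A$ and over $B$, of a horn extension. Likewise a cofibration is a retract of a boundary extension, and hence is a decidable inclusion.

We write simplices of $\Delta^n$ as nonempty weakly increasing words in the letters $0,\dots,n$. Faces delete letters. The horn $\Lambda^n_k$ consists of the words that omit some letter other than $k$. Put $I=\Delta^1$, and define $\theta\colon\Delta^n\times I\to\Delta^n$ on vertices by

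$$
\begin{aligned}
\theta(t,0)&=\min(t,k), & \theta(t,1)&=t &&\text{if } k<n,\\
\theta(t,0)&=t, & \theta(t,1)&=n &&\text{if } k=n.
\end{aligned}\tag{1}
$$

One end of $\theta$ is the identity, and the other lands in $\Lambda^n_k$. Also $\theta(\Lambda^n_k\times I)\subset\Lambda^n_k$, because $k$ is the only new letter that $\theta$ can introduce.

A *finite complex* $P$ is a simplicial subset of a finite product of standard simplices that is generated by a finite list of simplices. Let $P^\circ$ be the semisimplicial set of strictly increasing chains in $P$. Each simplex of $P$ is uniquely a degeneracy of such a chain. Hence

$$
\text{maps } P\to X \quad\text{correspond bijectively to}\quad \text{semimaps } P^\circ\to X, \tag{2}
$$

compatibly with restriction to subcomplexes. An inclusion of finite complexes is a boundary extension: attach the missing chains in order of dimension.

**Lemma 2** (Gabriel–Zisman [GZ]). *Let $i\colon P\subset Q$ be an inclusion of finite complexes and $p\colon X\to Y$ a fibration. Then*
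$$X^Q\to X^P\times_{Y^P}Y^Q$$
*is a fibration. It is trivial if $p$ is trivial or if $i$ is a horn inclusion.*

*Proof.* For another inclusion of finite complexes $j\colon P'\subset Q'$, write $i\square j$ for the inclusion $P\times Q'\cup Q\times P'\subset Q\times Q'$. This is an inclusion of finite complexes, so it is a cofibration. By adjunction and the symmetry of $\square$, it remains to show that it is anodyne when $j$ is a horn inclusion.

First let $j$ be $\{0\}\subset I$. Attaching simplices one at a time reduces us to the case where $i$ is $\partial\Delta^m\subset\Delta^m$. The prism $\Delta^m\times I$ is the union of the simplices
$$s_t=(0,0)\cdots(t,0)(t,1)\cdots(m,1).$$
Attach them in the order $s_m,\dots,s_0$. Each meets the preceding part in the horn that omits the face opposite $(t,0)$. So $i\square j$ is anodyne. The case $\{1\}\subset I$ is symmetric.

In general, $\theta$ exhibits a horn inclusion $j$ as a retract of $j\square e$, where $e$ is an endpoint inclusion of $I$. So $i\square j$ is a retract of the anodyne map $(i\square j)\square e$. ∎

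The endpoint inclusions of $I$ are themselves horn inclusions. Hence, for a fibration $p$ and either endpoint $\varepsilon$,

$$
(\mathrm{ev}_\varepsilon,p^I)\colon X^I\to X\times_Y Y^I\quad\text{is a trivial fibration.}\tag{3}
$$

## 3. Equivalences

Semimaps are useful because of the following fact.

> **(L)** If $X\to Y$ is a trivial fibration, every semimap $S\to Y$ lifts to a semimap $S\to X$.

To prove it, lift the simplices of $S$ by recursion on dimension, using (2) for their boundaries.

By (2), a semimap $g\colon X\to Y$ between simplicial sets can be composed with a map $u\colon P\to X$ from a finite complex to give a map $gu\colon P\to Y$. This operation is associative and commutes with restriction to subcomplexes. It is ordinary composition when $g$ is a map. Taking $P=\Delta^n\times I$ gives a semimap $g^I\colon X^I\to Y^I$ that commutes with both evaluations.

A *homotopy* from $f$ to $f'$, for semimaps $f,f'\colon S\to X$, is a semimap $h\colon S\to X^I$ with $\mathrm{ev}_0h=f$ and $\mathrm{ev}_1h=f'$. Write $f\simeq f'$ if they are joined by a finite zigzag of homotopies. By the previous paragraph, $\simeq$ respects composition on both sides.

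If $X$ is Kan, a zigzag can be replaced by a single homotopy in either direction. Indeed, homotopies from $f$ to $f'$ and from $f$ to $f''$ give one from $f'$ to $f''$, by applying (L) to $X^{\Delta^2}\to X^{\Lambda^2_0}$. Together with constant homotopies, this gives symmetry and transitivity.

A map $f\colon X\to Y$ is an *equivalence* if there is a **semimap** $g\colon Y\to X$ with $gf\simeq1$ and $fg\simeq1$. Equivalences satisfy two-out-of-three and are closed under retracts, by the same arguments as for isomorphisms.

**Lemma 3.**

(a) *A trivial fibration is an equivalence.*

(b) *A fibration between Kan complexes that is an equivalence is a trivial fibration.*

(c) *A map between Kan complexes factors as an equivalence followed by a fibration.*

*Proof.* (a) By (L), a trivial fibration $p\colon X\to Y$ has a semimap section $s$. Apply (L) to the trivial fibration $X^I\to(X\times X)\times_{Y\times Y}Y^I$. It lifts the constant homotopy on $p$ to a homotopy from $sp$ to $1$.

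(b) Let $p\colon X\to Y$ be the fibration and $g$ an inverse. By (3) and (L), a homotopy from $pg$ to $1$ lifts to a homotopy from $g$ to a semimap $s$ with $ps=1$. Since $sp\simeq gp\simeq1$, there is a homotopy $h\colon X\to X^I$ from $sp$ to $1$.

Consider a lifting problem $u\colon\partial\Delta^n\to X$, $v\colon\Delta^n\to Y$. The map $\mathrm{ev}_1\colon Y^I\to Y$ is a trivial fibration. So $p^Ihu$ extends to a map $G\colon\Delta^n\to Y^I$ with $\mathrm{ev}_1G=v$. Put $v'=\mathrm{ev}_0G$. On $\partial\Delta^n$ we have $v'=pspu=pu$, and therefore $sv'=spu=\mathrm{ev}_0hu$.

Thus $hu$ is a lift, on the boundary, of $(sv',G)\colon\Delta^n\to X\times_YY^I$. By (3) it extends to a lift $\widetilde G\colon\Delta^n\to X^I$. Then $\mathrm{ev}_1\widetilde G$ extends $u$ and lies over $v$.

(c) Given $H\to M$, form the mapping path space $P=H\times_MM^I$ using $\mathrm{ev}_0$, as in [Br]. The projection $P\to H$ is a trivial fibration by (3). Its section $H\to P$ by constant paths is therefore an equivalence. The map $\mathrm{ev}_1\colon P\to M$ is the composite $P\to H\times M\to M$. The first map is a pullback of the fibration $M^I\to M\times M$, and the second is a fibration because $H$ is Kan. ∎

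## 4. Local systems

Write $\delta^n$, $\partial\delta^n$ and $\lambda^n_k$ for $(\Delta^n)^\circ$, $(\partial\Delta^n)^\circ$ and $(\Lambda^n_k)^\circ$. An $n$-simplex of a semisimplicial set $B$ is the same as a semimap $\delta^n\to B$.

A *system* $E$ on $B$ consists of a simplicial set $E(b)$ for each simplex $b$ of $B$, together with *restriction maps* $E(b)\to E(d_ib)$ satisfying the face identities. For a semimap $\pi\colon S\to B$, put
$$E(S)=\lim_{s\in S}E(\pi s).$$
An $m$-simplex of $E(S)$ is a family of $m$-simplices $e_s\in E(\pi s)_m$, indexed by all simplices $s$ of $S$, such that $e_s$ restricts to $e_{d_is}$. The contravariant functor $S\mapsto E(S)$ sends colimits over $B$ to limits.

We abbreviate $E(\pi s)$ to $E(s)$. For $b\colon\delta^n\to B$ we have $E(\delta^n)=E(b)$, and we write $E(\partial b)$ and $E(\lambda_kb)$ for $E(\partial\delta^n)$ and $E(\lambda^n_k)$.

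**Definition.** A system is *fibrant* if every $E(b)\to E(\partial b)$ is a fibration. A *local system* is a fibrant system whose restriction maps are equivalences.

**Lemma 4.** *If $E$ is fibrant and $S\subset T$ is a decidable inclusion over $B$, then $E(T)\to E(S)$ is a fibration. In particular, every $E(T)$ is Kan.*

*Proof.* Attach the simplices of $T\setminus S$ in order of dimension. This presents the map as the limit of a tower of pullbacks of products of maps $E(t)\to E(\partial t)$. ∎

A *cone with apex $c$* is a set $C$ of nonempty weakly increasing words in a finite ordered alphabet such that:

* $C$ is closed under faces and contains the one-letter word $c$;
* no word of $C$ contains $c$ twice;
* if $w\in C$ does not contain $c$, then the word $w+c$ obtained by inserting $c$ is in $C$.

Let $C_r\subset C$ consist of the words with at most $r$ letters other than $c$, counted with multiplicity. Then $C_0=\{c\}$. For $r\ge1$, the words of $C_r\setminus C_{r-1}$ come in pairs $w,\ w+c$. The face $w$ occurs exactly once in $w+c$, and all other faces of $w+c$ lie in $C_{r-1}$. Therefore

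$$
C_{r-1}\subset C_r\ \text{ is a pushout of a coproduct of inclusions }\lambda^r_k\subset\delta^r.\tag{4}
$$

For example, $\delta^n$ is a cone with any vertex as apex. Also, $\lambda^n_k$ is a cone $C$ with apex $k$ and $C=C_{n-1}$.

**Lemma 5.** *A fibrant system $E$ is a local system if and only if every horn restriction $E(b)\to E(\lambda_kb)$ is a trivial fibration. In that case $E(C)\to E(c)$ is a trivial fibration for every cone $C$ over $B$ with apex $c$.*

*Proof.* By (4), if the horn restrictions are trivial fibrations in dimension $r$, then so is $E(C_r)\to E(C_{r-1})$.

Suppose all horn restrictions are trivial fibrations. Passing to the limit of the tower proves the statement about cones. Taking $C=\delta^n$ shows that restriction from a simplex to any of its vertices is an equivalence. By two-out-of-three, so is restriction to any face.

Conversely, let $E$ be a local system. We induct on the dimension $n$ of $b$. Let $v$ be the $k$-th vertex of $b$, and consider
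$$E(b)\to E(\lambda_kb)\to E(v).$$
The second map is a trivial fibration by induction, since the filtration of $\lambda^n_k$ uses only horns of dimension less than $n$. The composite is an equivalence, so the first map is an equivalence. It is a trivial fibration by Lemmas 4 and 3(b). ∎

The next lemma concerns $\Lambda^n_k$ and $\Delta^n$ with all their degenerate simplices.

**Lemma 6.** *Let $E$ be a local system on $B$. Let $A$ be $\Lambda^n_k$ or $\Delta^n$, equipped with a semimap to $B$. Then $E(A)\to E(w)$ is an equivalence for every simplex $w$ of $A$.*

*Proof.* If $A=\Delta^n$, put $k=0$. In both cases $A$ contains the word $k$ and is closed under inserting $k$. Add a new letter $c$ to the alphabet immediately before $k$, and form the cone
$$C=\{c\}\cup A\cup\{w+c: w\in A\}.$$
Replacing $c$ by $k$ defines a semimap $C\to A$ that is the identity on $A$. Use it to regard $C$ as lying over $B$.

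In $E(C)\to E(w+c)\to E(c)$, the composite is an equivalence by Lemma 5. The second map is an equivalence because $E$ is a local system. So the first map is an equivalence, and hence so is $E(C)\to E(w+c)\to E(w)$. The map $E(A)\to E(w)$ is a retract of this last composite. ∎

**Proposition 7.** *Let $E$ be a local system on a simplicial set $B$.*

(a) *If $A\to A'$ is an anodyne map over $B$, then $E(A')\to E(A)$ is a trivial fibration.*

(b) *If $B\subset B'$ is a horn extension, then $E$ is the restriction of a local system on $B'$.*

*Proof.* (a) For a horn inclusion over $B$, the map $E(\Delta^n)\to E(\Lambda^n_k)$ is a fibration between Kan complexes by Lemma 4. It is an equivalence by Lemma 6, applied to the vertex $k$, and two-out-of-three. So it is trivial by Lemma 3(b). Since $E$ sends colimits to limits, the claim follows for horn extensions. It follows for anodyne maps by taking retracts over $A'$.

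(b) First suppose that $B'$ is obtained by filling a single horn $\Lambda^n_k\to B$. The new simplices of $B'$ are the words $w\in\Delta^n\setminus\Lambda^n_k$. Consider the Kan complex
$$H=E(\Lambda^n_k).$$
For $w\in\Lambda^n_k$, the projections $e_w\colon H\to E(w)$ are compatible with restriction. They are equivalences by Lemma 6.

We define $E(w)$ and an equivalence $e_w\colon H\to E(w)$ for the new words, by recursion on dimension. Suppose this has been done in dimensions below that of $w$, giving a fibrant system and compatible maps $e_{w'}$. Then $E(\partial w)$ is defined, and it is Kan by Lemma 4. The maps $e_{w'}$ for the proper faces $w'$ of $w$ assemble into a map $H\to E(\partial w)$. Factor it by Lemma 3(c) as an equivalence followed by a fibration:
$$H\xrightarrow{\ e_w\ }E(w)\longrightarrow E(\partial w).$$
This defines $E(w)$ and its restriction maps, and the system remains fibrant. Each restriction $E(w)\to E(d_iw)$ is an equivalence by two-out-of-three, since its composite with $e_w$ is $e_{d_iw}$. So we obtain a local system on $B'$.

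For a family of horns, do this for all of them simultaneously. The constructions are independent, since a face of a new simplex either lies in $B$ or comes from the same filler. For a general horn extension, repeat at each stage and take the union. Nothing already defined is ever changed, and each condition on a local system involves only one simplex and its faces. ∎

**The local system of a fibration.** Let $p\colon X\to B$ be a fibration. For $b\in B_n$, let $E_p(b)$ be the fibre of $X^{\Delta^n}\to B^{\Delta^n}$ over the vertex $b$. This is the space of sections of $p$ over $b$. Its vertices are the simplices $x\in X_n$ with $px=b$, and restriction acts on them by $x\mapsto d_ix$.

Let $P\subset\Delta^n$ be the boundary or a horn. By (2), $E_p(P^\circ)$ is the fibre of $X^P\to B^P$ over $b|_P$. So $E_p(b)\to E_p(P^\circ)$ is a pullback of
$$X^{\Delta^n}\to X^P\times_{B^P}B^{\Delta^n}.$$
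By Lemmas 2 and 5, $E_p$ is a local system.

When $p$ is $K\to\Delta^0$ for a Kan complex $K$, we write $\mathrm{Map}(S,K)$ for $E_p(S)$. This is a Kan complex for every semisimplicial set $S$. Its $m$-simplices are the semimaps $S\to K^{\Delta^m}$. In particular, its vertices are the semimaps $S\to K$, and its edges are the homotopies between them.

## 5. The model structure

Apply Lemma 1 to $X\to\Delta^0$ to obtain a functorial horn extension $X\subset RX$ with $RX$ Kan.

**Definition.** A map $f$ is a *weak equivalence* if $Rf$ is an equivalence.

Weak equivalences satisfy two-out-of-three and are closed under retracts, because equivalences have these properties.

Write $[S,K]$ for the set of semimaps $S\to K$ equipped with the relation $\simeq$. Bijectivity of functions between such sets is understood up to $\simeq$, with witnesses.

**Lemma 8.** *A map $f\colon X\to Y$ is a weak equivalence if and only if*
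$$f^*\colon[Y,K]\to[X,K]\ \text{ is bijective for every Kan complex }K.\tag{$*$}$$
*Equivalences and anodyne maps are weak equivalences. A weak equivalence between Kan complexes is an equivalence.*

*Proof.* Equivalences satisfy $(*)$ because $\simeq$ respects composition. If $i$ is anodyne, then $\mathrm{Map}(i,K)$ is a trivial fibration by Proposition 7(a). Lifting vertices, and edges with prescribed endpoints, shows that $i$ satisfies $(*)$.

Suppose $f$ satisfies $(*)$ and $X$ and $Y$ are Kan. Surjectivity for $K=X$ gives $g$ with $gf\simeq1$. Then $fgf\simeq f$, and injectivity for $K=Y$ gives $fg\simeq1$. So between Kan complexes, $(*)$ characterises the equivalences.

Finally, $X\to RX$ and $Y\to RY$ satisfy $(*)$. So any $f$ satisfies $(*)$ if and only if $Rf$ does, that is, if and only if $Rf$ is an equivalence. All the claims follow. ∎

**Proposition 9.** *A fibration $p\colon X\to B$ that is a weak equivalence is a trivial fibration.*

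*Proof.* Factor $X\to B\subset RB$ as an anodyne map $i$ followed by a fibration $q$:
$$
\begin{array}{ccc}
X&\xrightarrow{\ i\ }&Z\\
{\scriptstyle p}\downarrow&&\downarrow{\scriptstyle q}\\
B&\subset&RB.
\end{array}
$$
By Lemma 8 and two-out-of-three, $q$ is a weak equivalence. Both $Z$ and $RB$ are Kan, so $q$ is a trivial fibration by Lemmas 8 and 3(b).

By Proposition 7(b), extend $E_p$ to a local system $E$ on $RB$. The simplicial set $E(X)=E_p(X)$ has a tautological vertex, whose component at a simplex $x$ is $x$ itself. By Proposition 7(a), this vertex lifts to a vertex $\tau$ of $E(Z)$. So for each simplex $z$ of $Z$ we have a vertex $\tau_z$ of $E(qz)$. These vertices are compatible with faces, and $\tau_{ix}=x$.

Now take a lifting problem for $p$. It consists of a simplex $b\in B_n$ and a map $\partial\Delta^n\to X$ over its boundary, with faces $x_0,\dots,x_n$ (there are none if $n=0$). Since $q$ is a trivial fibration, there is $z\in Z_n$ with $qz=b$ and $d_jz=ix_j$ for all $j$. Then $\tau_z$ is a vertex of $E(b)=E_p(b)$, that is, an $n$-simplex of $X$ over $b$. Its faces are
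$$d_j\tau_z=\tau_{d_jz}=\tau_{ix_j}=x_j.$$
So $\tau_z$ solves the lifting problem. ∎

**The model category axioms.** We have two weak factorisation systems, and a class of weak equivalences that satisfies two-out-of-three and is closed under retracts.

By Lemmas 3(a) and 8 and Proposition 9, the trivial fibrations are exactly the fibrations that are weak equivalences.

Anodyne maps are cofibrations and weak equivalences. Conversely, let $f$ be a cofibration and a weak equivalence. Write $f=qi$ with $i$ anodyne and $q$ a fibration. Then $q$ is a weak equivalence, so it is a trivial fibration. Lifting $f$ against $q$ exhibits $f$ as a retract of $i$, so $f$ is anodyne. This establishes the model structure.

The proof of Lemma 2 verifies the pushout-product axiom for boundary and horn inclusions. By adjunction it extends to all cofibrations and anodyne maps. Since $\Delta^0$ is cofibrant, the model structure is cartesian. ∎

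## 6. Properness

**Lemma 10.** *A map $f\colon X\to Y$ is a weak equivalence if and only if $\mathrm{Map}(f,K)$ is an equivalence for every Kan complex $K$.*

*Proof.* A semimap $S\to\mathrm{Map}(X,K)$ is a family of maps $\Delta^m\times\Delta^n\to K$, indexed by the pairs in $S_m\times X_n$ and compatible with faces in both variables. This description is symmetric in $S$ and $X$. Replacing $K$ by $K^I$ gives the same description of homotopies. So there is a natural bijection
$$[S,\mathrm{Map}(X,K)]\cong[X,\mathrm{Map}(S,K)].$$

Let $f$ be a weak equivalence and put $u=\mathrm{Map}(f,K)$. By Lemma 8, $u$ induces a bijection on $[S,-]$ for every $S$. Taking $S$ to be the codomain of $u$ gives $g$ with $ug\simeq1$. Taking $S$ to be its domain, $ugu\simeq u$ gives $gu\simeq1$.

Conversely, if $u$ is an equivalence, it induces a bijection on $[\delta^0,-]$. This is condition $(*)$. ∎

**Right properness.** Let $p\colon X\to B$ be a fibration. For $A$ over $B$, write $X_A=A\times_BX$. A weak equivalence into $B$ factors as a horn extension followed by a trivial fibration, and trivial fibrations are stable under pullback. So it suffices to show, for each Kan complex $K$, that the functor
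$$A\mapsto\mathrm{Map}(X_A,K)$$
sends horn extensions over $B$ to trivial fibrations.

This functor sends colimits to limits, so we need only treat a horn inclusion $\Lambda\subset\Delta$ over $B$. The inclusion $X_\Lambda\subset X_\Delta$ is decidable. By Lemmas 4, 8, 10 and 3(b), it is enough to show that it is an equivalence.

As in [GS], we lift the deformation $\theta$ of (1). Precompose $\theta$ with the fibration $X_\Delta\to\Delta$ to get a homotopy $X_\Delta\to\Delta^I$. By (3) and (L), it lifts to a homotopy $h\colon X_\Delta\to(X_\Delta)^I$ that is the identity at the end where $\theta$ is the identity. The other end is a semimap $g$ that lands in $X_\Lambda$. Since $\theta$ preserves $\Lambda$, the homotopy $h$ restricts to $X_\Lambda\to(X_\Lambda)^I$. So $g$ is a homotopy inverse of the inclusion. ∎

**Left properness.** Let $A\subset B$ be any decidable inclusion, for example a cofibration. Let $f\colon A\to X$ be a weak equivalence, and let $f'\colon B\to B\sqcup_AX$ be its pushout.

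For a Kan complex $K$, the map $\mathrm{Map}(f',K)$ is the pullback of $\mathrm{Map}(f,K)$ along $\mathrm{Map}(B,K)\to\mathrm{Map}(A,K)$. The former is an equivalence by Lemma 10, and the latter is a fibration by Lemma 4. By right properness and Lemma 8, $\mathrm{Map}(f',K)$ is an equivalence. So $f'$ is a weak equivalence by Lemma 10. ∎

## 7. Agreement with the definitions of [GSS]

A model structure is determined by its cofibrations and fibrations, so ours is the one in [H1] and [GSS]. We now check that the weak equivalences agree without assuming their theorem.

In their first proof, [GSS] define weak homotopy equivalences in four stages:

1. between cofibrant Kan complexes, as simplicial homotopy equivalences;
2. between Kan complexes, by cofibrant replacement along trivial fibrations and stage 1;
3. between cofibrant objects, as the maps $f$ such that $K^f$ satisfies stage 2 for every Kan complex $K$;
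4. in general, by cofibrant replacement along trivial fibrations and stage 3.

Their second proof uses stage 1 after cofibrant and fibrant replacement.

We use two formal facts about model categories, whose proofs involve only finitely many lifts and factorisations.

* A map between cofibrant and fibrant objects is a weak equivalence if and only if it is a homotopy equivalence. Homotopies may be taken in any fixed path objects [Ho, §1.2].
* A functor to a model category that sends acyclic cofibrations between cofibrant objects to weak equivalences preserves all weak equivalences between cofibrant objects. This is Ken Brown's lemma [Ho, Lemma 1.1.12].

For a Kan complex $Y$, the object $Y^I$ is a path object by Lemma 2. So stage 1 agrees with our definition. By two-out-of-three, so do stage 2 and the definition used in the second proof.

For stage 3, the model structure is cartesian, so $K^{(-)}$ sends anodyne maps to trivial fibrations. By Ken Brown's lemma it preserves weak equivalences between cofibrant objects.

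Conversely, let $f\colon X\to Y$ satisfy stage 3. Then each $K^f$ is an equivalence of Kan complexes. So precomposition with $f$ is bijective on maps into $K$ up to simplicial homotopy. The same holds for the anodyne maps $X\to RX$ and $Y\to RY$, and hence for $Rf$. Taking $K=RX$ and $K=RY$, as in Lemma 8, gives a homotopy inverse of $Rf$. So $f$ is a weak equivalence.

Stage 4 now agrees by two-out-of-three. This completes the proof of the Theorem. ∎

**Remark on scope.** The proof uses function sets and recursive definitions of sequences of sets. Both are available in CZF, the setting of [GSS]. I do not claim that it works in the weaker foundations discussed in [H1], or for the countably lextensive categories of [GHSS].
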